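\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\ax}{ax}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\C{{\mathcal C}}
\def\K{{\mathcal K}}
\def\Z{{\mathcal Z}}
\def\E{{\mathbb E}}
\def\n{{\mathbf n}}

\begin{document}

\title{In quantum gravity, summing and refining both converge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}\noindent
Rovelli and Smerlak proposed that refining a spinfoam is the same as summing over spinfoams, provided the limit exists. We show that for the amplitudes of loop quantum gravity their limit is divergent or trivial, and we construct one that is neither. Cells carry local weights, which are divided as the foam is refined, and the weight of the faces is imaginary. The state sum then converges, with an explicit error bound, however the division is made. Its limit is the sum over all regular $2$-complexes, of any valence and topology, with Feynman symmetry factors. Taken over faces, then edges, then vertices, this sum converges too. The spin cutoff can be removed, for the Euclidean EPRL amplitude and for the Lorentzian one with bounded boosts. The imaginary weight is essentially forced: the limit fails for every nonzero real weight and for almost every other.
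\end{abstract}

\maketitle

To define an interacting quantum field theory one truncates it, and must then show that the truncation can be removed. Neither of the two usual truncations can be removed naively. The sum over the Feynman graphs of QED is expected to diverge, and has to be read as the expansion of something defined by other means. Lattice QCD has a continuum limit only if its bare coupling is made to depend on the lattice. Here we show that in spinfoam quantum gravity the two difficulties have a common solution. If the bare weights of the cells decrease suitably as the lattice is refined, the state sum \emph{converges}, and its limit is the sum over all lattices, regarded as Feynman graphs. A simple picture of the mechanism is given at the end.

The idea that summing and refining coincide is due to Rovelli and Smerlak \cite{RS}. They ordered foams by embedding, divided the amplitude of each coloring by the size of its orbit under automorphisms, and identified the limit of the resulting net with a sum over foams. They assumed that the limit exists, and left open how their factors relate to those of group field theory (GFT) \cite{RR,ORT}. Bruno, Colafranceschi, Mele and Rovelli \cite{BCMR} have recently shown that strong convergence under refinement of triangulations gives a topological theory, while distributional convergence gives a rigging map. Convergence is again a hypothesis there. On the side of summing, Borel summability is known for a modified three-dimensional GFT \cite{FL,MNRS}. In four dimensions, Han \cite{Han1,Han2} sums the Lorentzian amplitudes of \emph{stacks} of parallel faces on a given root complex, with a fugacity per face and a cutoff on the area. At leading order in a large cutoff the result is topological, and the sum over root complexes keeps undetermined coefficients. To our knowledge, neither a refinement limit nor a sum over all complexes has been proved to exist for the amplitudes of loop quantum gravity (LQG) \cite{EPRL,FK,KKL}. We prove below that both exist, that they are equal, and that they survive the removal of the spin cutoff.

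The result rests on two ingredients. First, the global automorphism factors of \cite{RS} are replaced by local weights. The symmetry factors of GFT then come out of the limit. Second, each face carries a factor $i$, like each insertion in a Dyson series. We show that this factor cannot be dropped. The Euclidean amplitude needs no other change. The Lorentzian one needs a bound on the boosts, which we do not remove.

\vspace{.5em}

We begin with the combinatorics. Graphs are finite and may have parallel edges, but no loops. A \emph{cycle} $p$ is an oriented closed path made of at least two distinct edges, with no repeated vertex and no base point. Its reverse is $\bar p$. A \emph{foam} is a graph together with finitely many faces $f$, each attached along a cycle $\partial f$. Several faces may share a cycle, as in \cite{Han1}. Foams are thus the regular $2$-complexes with oriented faces.

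As in \cite{RS}, we fix a boundary $c$, the complex formed by the faces that touch the boundary graph. Let $X_0$ be the graph of its interior vertices and of the edges joining them. A foam $\C$ with boundary $c$ is obtained by adding vertices, edges and faces to $X_0$. We call these the \emph{bulk} cells, and denote their numbers by $V$, $E$ and $F$. Embeddings and automorphisms fix $c$ pointwise. A foam is \emph{covered} if each of its bulk vertices and edges lies on a bulk face.

We consider models in holonomy form \cite{BDHK}. Each half-edge carries a variable $g_{ve}$, integrated with a \emph{probability} measure $\mu$, and $G$ stands for all these variables. A coloring $\sigma=(j_f)$ of the bulk faces by spins has the amplitude
\be\label{amp}
A_\C(\sigma)=\int d\mu(G)\,\Psi(G)\prod_f w^{j_f}_{\partial f}(G).
\ee
Here $\Psi$ is a bounded function of the variables on $X_0$, with supremum norm $\|\Psi\|$. It is obtained by contracting the faces of $c$ with a spin network state, and equals $1$ if $c$ is empty. The function $w^j_p$ depends on the variables along $p$, in the same way for all cycles of a given length, and is bounded uniformly in $p$. We require cylindrical consistency and duality:
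\be\label{cond}
w^0_p=1,\qquad w^j_{\bar p}=\overline{w^j_p}.
\ee
For the moment we keep only spins $j\le J$. Put $w_p=\sum_{0<j\le J}w^j_p$, and let $W\ge1$ be a bound for all $|w_p|$. The sum of \eqref{amp} over the colorings by nonzero spins is
\be
\Z^*_\C=\int d\mu\,\Psi\prod_f w_{\partial f}.
\ee

Now let each bulk cell $\alpha$ of a foam $\K$ carry a number $x_\alpha$, its \emph{weight}. The \emph{support} of a coloring consists of the bulk faces with nonzero spin and of the bulk edges and vertices lying on them. Define
\be\label{ZK}
\Z_\K=\sum_\sigma A_\K(\sigma)\prod_{\alpha\in\operatorname{supp}\sigma}x_\alpha .
\ee
This modification is local: whether $x_\alpha$ appears depends only on the spins that meet $\alpha$. A face of spin zero still has no effect. Sort the colorings by their support. A subfoam isomorphic to $\C$ is the image of $|\Aut\C|$ embeddings, so that
\be\label{finite}
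\Z_\K=\sum_\C\frac{\emb(\C,\K)}{|\Aut\C|}\,\Z^*_\C .
\ee
The sum is over isomorphism classes of covered foams, and $\emb(\C,\K)=\sum_{\iota:\C\hookrightarrow\K}\prod_\alpha x_{\iota(\alpha)}$ is a weighted count of embeddings, of the kind used in the theory of graph limits \cite{Lov}.

Refinement is defined as for a Riemann integral. Fix couplings $\lambda>0$, $\eta>0$ and a complex $\zeta\ne0$. We call $\K$ \emph{complete} if
\\[1mm]
$\bullet$ its bulk vertices have positive weights adding up to $\lambda$;
\\
$\bullet$ every pair of interior vertices is joined by bulk edges with positive weights adding up to $\eta$;
\\
$\bullet$ every cycle of interior edges bounds bulk faces whose weights are positive multiples of $\zeta$ adding up to $\zeta$.
\\[1mm]
These partitions are otherwise arbitrary, and may vary from one pair or cycle to another. The \emph{mesh} of $\K$ is
\be
\epsilon(\K)=\sum_v x_v^2+\sum_e x_e^2+W^2\sum_f|x_f|^2 .
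\ee
It can be made arbitrarily small, by dividing first the vertices, then the edges, then the faces. All weights are at most $\sqrt\epsilon$ in modulus. Hence any given foam with boundary $c$ embeds in all complete foams of small enough mesh, and $\epsilon\to0$ is an infinite refinement for the order relation of \cite{RS}. Placing the cells of $\C$ one at a time, we also see that $\emb(\C,\K)$ tends to $\lambda^V\eta^E\zeta^F$ and never exceeds it in modulus.

Does the state sum itself converge? It does if $\zeta=i\beta$ with $\beta$ real. \emph{There is then a number $\Z^\infty$ such that every complete foam of mesh $\epsilon(\K)\le1$ satisfies}
\be\label{main1}
|\Z_\K-\Z^\infty|\le 2\,\|\Psi\|\,\epsilon(\K),
\ee
\emph{and this number is the sum over all covered foams with boundary $c$,}
\be\label{main2}
\Z^\infty=\sum_\C\frac{\lambda^V\eta^E\,(i\beta)^F}{|\Aut\C|}\,\Z^*_\C .
\ee
\emph{The sum is taken first over the faces on a given graph, then over the graphs with given $V$, then over $V$. Each of the three series converges absolutely, and the $V$-th term of the last is at most $\|\Psi\|(2\lambda)^V/V!$ in modulus.} This is the main theorem. No coupling needs to be small, and the last bound is independent of $\eta$, $\beta$ and $J$.

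The proof has four steps. First, since $\epsilon\le1$, the weights of the vertices and edges can be read as probabilities. Select each bulk vertex and edge $\alpha$ independently with probability $x_\alpha$. Let $X$ be the random graph made of $X_0$, the selected vertices, and the selected edges that have both ends among these or in $X_0$. The probability that $X$ contains the vertices and edges of a given support is the product of their weights. Expanding the product below, we therefore recover \eqref{ZK}:
\be\label{sample}
\Z_\K=\E_\K\int d\mu\,\Psi\prod_{f:\,\partial f\subset X}(1+x_fw_{\partial f}).
\ee

Second, the faces exponentiate. For $|z|\le1$ one has $|(1+z)e^{-z}-1|\le|z|^2$ (\cite{Rudin}, Lemma 15.8). The weights on each cycle add up to $\zeta$, so
\be\label{expo}
\prod_{f:\,\partial f\subset X}(1+x_fw_{\partial f})=e^{\zeta S_X}(1+\theta),\quad S_X=\sum_{p\subset X}w_p,
\ee
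where $|\theta|\le e^\delta-1\le2\delta$ and $\delta=W^2\sum_f|x_f|^2\le1$. Cycles come in pairs $p,\bar p$, and by \eqref{cond} the action $S_X$ is \emph{real}. For $\zeta=i\beta$ the exponential is a phase. Thus
\be
\Phi(X):=\int d\mu\,\Psi\,e^{i\beta S_X}\quad\text{obeys}\quad|\Phi(X)|\le\|\Psi\|,
\ee
and $|\Z_\K-\E_\K\Phi(X)|\le2\delta\|\Psi\|$.

Third, we use Le Cam's inequality \cite{LeCam}: the number of successes in independent trials of probabilities $x_i$ can be coupled to a Poisson variable of mean $\sum x_i$ so that the two differ with probability at most $\sum x_i^2$. Apply it to the vertices and then, given the selected vertices, to the edges of each pair. Except with probability $\sum x_v^2+\sum x_e^2$, the graph $X$ is isomorphic to a random graph with $n$ bulk vertices and $m_q$ bulk edges on each pair $q$ of its vertices. Here $n$ is Poisson of mean $\lambda$ and, given $n$, the $m_q$ are independent and Poisson of mean $\eta$. As $\Phi$ depends only on the isomorphism class, we may write it $\Phi(n,m)$. Its expectation for the Poisson graph is
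\begin{align}
\Z^\infty&:=e^{-\lambda}\sum_n\frac{\lambda^n}{n!}\,b_n,\label{poisson}\\
b_n&:=\sum_m\Big(\prod_q e^{-\eta}\frac{\eta^{m_q}}{m_q!}\Big)\Phi(n,m).\nonumber
\end{align}
This differs from $\E_\K\Phi(X)$ by at most $2\|\Psi\|(\sum x_v^2+\sum x_e^2)$, which proves \eqref{main1}. Note that $|b_n|\le\|\Psi\|$.

Fourth, we expand \eqref{poisson} in foams. A graph has finitely many cycles and the $w_p$ are bounded, so the series
\be\label{faces}
\Phi(n,m)=\sum_k\Big(\prod_p\frac{(i\beta)^{k_p}}{k_p!}\Big)\Z^*_{(n,m,k)}
\ee
converges absolutely. The foam $(n,m,k)$ has $k_p$ faces on the cycle $p$. Let $\Phi^*(n,m)$ be the part of \eqref{faces} in which every bulk edge lies on a face. Because $\mu$ is normalized, an edge on no face can be erased without changing $\Z^*$. Therefore
\be
\Phi(n,m)=\sum_{m'\le m}\Big(\prod_q\binom{m_q}{m'_q}\Big)\Phi^*(n,m').
\ee
Binomial inversion gives $|\Phi^*(n,m)|\le2^{\sum m_q}\|\Psi\|$. We may then substitute in $b_n$ and exchange the sums, to get the absolutely convergent series
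\be\label{edges}
b_n=\sum_m\Big(\prod_q\frac{\eta^{m_q}}{m_q!}\Big)\Phi^*(n,m).
\ee
Let $a_n$ be the part of \eqref{edges} in which no bulk vertex is isolated. Erasing isolated vertices gives $b_n=\sum_{l}\binom nl a_l$. A second inversion yields $|a_n|\le2^n\|\Psi\|$, and
\be\label{vertices}
\Z^\infty=\sum_n\frac{\lambda^n}{n!}\,a_n .
\ee
Only covered foams are left. Such a foam has $n!\prod m_q!\prod k_p!$ labelings of its bulk vertices, parallel edges and parallel faces. Each triple $(n,m,k)$ in its isomorphism class arises from $|\Aut\C|$ of them. The factorials in \eqref{faces}, \eqref{edges} and \eqref{vertices} thus combine into $1/|\Aut\C|$, and \eqref{main2} is proved.

The factor $1/|\Aut\C|$ is the usual Feynman symmetry factor, with which foams appear in GFT \cite{RR,ORT}. This settles the comparison asked for in \cite{RS}. There, an orbit of colorings contributes $A_\C(\sigma)$. In the Feynman expansion it contributes $A_\C(\sigma)/|\mathrm{Stab}\,\sigma|$, and this second rule is the one that refinement with local weights produces.

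The proof also tells us when the spin cutoff can be removed. Suppose that
\be\label{ae}
\textstyle\sum_j w^j_p(G)\ \ \text{converges for almost every } G .
\ee
By dominated convergence, each $\Phi(X)$ has a limit as $J\to\infty$. Our bounds on $\Phi$, $\Phi^*$, $b_n$ and $a_n$ do not involve $J$, so \eqref{poisson}, \eqref{edges} and \eqref{vertices} pass to the limit. \emph{Under condition \eqref{ae}, therefore, $\Z_\K$ converges when $J\to\infty$ and $\epsilon(\K)\to0$ jointly, in any manner. The limit is \eqref{main2}, with the cutoff removed after the sum over faces.}

\vspace{.5em}

Let us show that the LQG amplitudes satisfy \eqref{cond} and \eqref{ae}. On arbitrary complexes the EPRL amplitude \cite{EPRL,KKL} is \eqref{amp} with $d_j=2j+1$ and
\be\label{eprl}
w^j_p=d_j\Tr\prod_{v\in p}T_j(g_{ve}^{-1}g_{ve'}),\quad T_j(g)=Y_j^\dagger D(g)Y_j .
\ee
The product is ordered along $p$, which enters $v$ through $e$ and leaves through $e'$. The isometry $Y_j$ embeds the spin $j$ representation of $SU(2)$ in a unitary representation $D$, which is trivial for $j=0$. In the Euclidean theory the group is $SU(2)\times SU(2)$ and $\mu$ is the Haar measure. The Immirzi parameter $\gamma\neq1$ is a positive rational, $D$ has spins $j^\pm=|1\pm\gamma|j/2$, and only those $j$ occur for which $j^\pm$ are half-integers. In the Lorentzian theory $D$ is the principal series representation $(\gamma j,j)$ of $SL(2,\mathbb C)$. The Haar integral is then infinite on many foams, for instance when all the spins around an edge vanish. We take for $\mu$ the normalized Haar measure on the elements of rapidity at most $R$. In both cases $\mu$ is invariant under $SU(2)$, the $T_j$ are contractions, and $T_j(g^{-1})=T_j(g)^\dagger$. So \eqref{cond} holds, and we can take $W=\sum_{j\le J}d_j^2$.

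Condition \eqref{ae} takes more work. The singularities of the Euclidean face distribution were analyzed in \cite{HK}. We need a pointwise estimate, in both signatures. Let $|j,\n\rangle$ be the coherent state in the direction $\n\in S^2$, and $|\n\rangle$ that of spin $1/2$. We claim that almost every $g$ has an \emph{axis} $\ax(g)$, a pair of antipodal points, such that \emph{$\|T_j(g)|j,\n\rangle\|$ decays exponentially in $j$, uniformly on closed sets of directions that avoid $\ax(g)$}. Moreover $\ax(gu)=u^{-1}\ax(g)$ for $u\in SU(2)$.

In the Euclidean case, Schur's lemma gives
\be
Y_j=\nu_j\int d\n\,|j^+,\n\rangle\otimes|j^-,\pm\n\rangle\,\langle j,\n| ,
\ee
with the phases chosen covariantly. For $\gamma<1$ the sign is $+$ and $\nu_j=d_j$. For $\gamma>1$ it is $-$ and $\nu_j^2=d_jd_{j^+}$. For $g=(g^+,g^-)$, the norm $\|T_j(g)|j,\n\rangle\|$ is therefore at most $\nu_j^2$ times the maximum over $\n_1,\n_2$ of
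\be
|\langle\n_1|g^+|\n_2\rangle|^{2j^+}\,|\langle\n_1|g^-|\n_2\rangle|^{2j^-}\,|\langle\n_2|\n\rangle|^{2j}.
\ee
The three overlaps all have modulus one only if $\n_2=\n$ and $g^+\n=g^-\n$, that is, if $\n$ is on the axis of the rotation $(g^-)^{-1}g^+$. This rotation is almost surely nontrivial. Since $j^\pm$ are positive multiples of $j$, the claim follows by compactness.

In the Lorentzian case write $g=u'bu$, with $u,u'\in SU(2)$ and $b=\mathrm{diag}(e^{r/2},e^{-r/2})$. Almost surely $r>0$. It suffices to prove the claim for $b$, with the two poles as axis. Realize $D$ on homogeneous functions on $\mathbb C^2$. The image of $Y_j$ is spanned by $\|z\|^{2(i\gamma j-j-1)}z_0^hz_1^{2j-h}$, with $h=0,\dots,2j$. Integrating over the unit sphere, where $t=|z_0|^2$ is uniformly distributed, we find that $T_j(b)$ is diagonal with entries
\be
\Delta_h=d_j\,e^{r(h-j)}\int_0^1dt\,P_t(h)\,Q^{\,i\gamma j-j-1}.
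\ee
Here $Q=te^r+(1-t)e^{-r}\ge e^{-r}$, and $P_t(h)=\binom{2j}ht^h(1-t)^{2j-h}$. With $t'=te^r/Q$ one has $e^{r(h-j)}P_tQ^{-j}=\sqrt{P_tP_{t'}}$. The components of $|j,\n\rangle$ have moduli $\sqrt{P_{t_0}(h)}$, with $t_0=(1+n_z)/2$. Hoeffding's inequality \cite{Hoef} gives $P_t(h)\le e^{-4j(t-y)^2}$, where $y=h/2j$. Each of the $d_j$ components of $T_j(b)|j,\n\rangle$ is thus at most
\be
d_j\,e^r\max_{t,y\in[0,1]}e^{-2j[(t-y)^2+(t'-y)^2+(t_0-y)^2]} .
\ee
The bracket vanishes only if $t=t'=t_0$. But $t=t'$ forces $t=0$ or $1$, so that $\n$ is a pole. Compactness again gives the claim.

Now take two consecutive factors $T_j(g)$ and $T_j(g')$ in \eqref{eprl}. They belong to different vertices, so $g$ and $g'$ are independent. By the invariance of $\mu$, the axis of $g$ is uniformly distributed, and it differs almost surely from that of $g'^{-1}$. The resolution of the identity in coherent states gives
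\begin{multline}\label{two}
\|T_j(g)T_j(g')\|\\
\le d_j\max_\n\|T_j(g)|j,\n\rangle\|\;\|T_j(g'^{-1})|j,\n\rangle\| .
\end{multline}
The sphere is the union of two closed sets, each of which avoids one of the axes. So \eqref{two} decays exponentially. The other factors in \eqref{eprl} are contractions, and hence $w^j_p(G)$ decays exponentially in $j$ for almost every $G$. This proves \eqref{ae}.

The limit without cutoff is not trivial. For empty boundary, \eqref{poisson} is the characteristic function $\E\,e^{i\beta S_X}$ of a real random variable, and we only have to check that this variable is not almost surely zero. With positive probability $X$ is a triangle $p$, and then $S_X=2\,\mathrm{Re}\sum_{j>0}w^j_p$. Multiply one $g_{ve}$ on the right by $u\in SU(2)$. Applying \eqref{two} to the two other vertices shows that the series converges uniformly in $u$. Its $j$-th term is a matrix coefficient of spin $j$ in $u$, so the terms are orthogonal. Each term equals $2d_j^2$ at $G=1$, and is nonzero nearby. Hence $S_X\ne0$ with positive probability, and $\Z^\infty$ is a continuous, nonconstant function of $\beta$ that equals $1$ at $\beta=0$.

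\vspace{.5em}

On a fixed foam, our weights multiply all colorings by nonzero spins by the same constant. They leave the large spin asymptotics of these amplitudes unchanged. Still, why should the face weight be imaginary? The reason is that there is essentially no other choice. Consider \eqref{eprl} with empty boundary, at a fixed $J$ that admits a nonzero spin. \emph{For every real $\zeta\ne0$, and for almost every complex $\zeta$, there are complete foams of arbitrarily small mesh with arbitrarily large $|\Z_\K|$.}

To see this, take $N>\max(\lambda,2)$ vertices of equal weight and $M\ge2\eta$ edges of equal weight per pair. By \eqref{sample} and \eqref{expo}, as the faces are divided $\Z_\K$ tends to the entire function
\be
H_M(\zeta)=\E_\K\int d\mu\,e^{\zeta S_X}.
\ee
We treat $\mathrm{Re}\,\zeta>0$. The other half-plane follows on replacing $S_X$ by $-S_X$. Let $\tau_M$ be the maximum of $S_X(G)$ over $X$ and over $G$ in the compact support of the measure. For a triangle $p$, the function $w_p+w_{\bar p}$ has zero mean and is positive at $G=1$, so it takes both signs. Let $\kappa>0$ be one of its values. Select three vertices and all the edges between them, and repeat the corresponding variables on parallel edges. The triangles contribute $\kappa M^3$, and there are fewer than $3M^2$ cycles of length two. Thus $\tau_M\ge\kappa M^3-3WM^2$.

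At fixed $N$ there are $O(M)$ edges and $O(M^N)$ cycles, and the $w_p$ are Lipschitz. So $S_X\ge\tau_M-1$ whenever $X$ is the maximizing graph and every variable is within a small multiple of $M^{-N}$ of its maximizing value. This event has probability at least $M^{-LM}$, with $L$ independent of $M$. For large $M$, it follows that
\be
\varphi_M(\zeta)=\tau_M^{-1}\log|H_M(\zeta)|-\mathrm{Re}\,\zeta
\ee
is subharmonic and nonpositive in the right half-plane, and that $|\varphi_M(s)|=O(M^{-2}\log M)$ at each real $s>0$. By the sub-mean-value inequality, the integral of $|\varphi_M|$ over the disc $|\zeta-s|<s$ is at most $\pi s^2|\varphi_M(s)|$, which is summable in $M$. These discs exhaust the half-plane, so $\varphi_M\to0$ almost everywhere. Hence $|H_M(\zeta)|\to\infty$ on the positive axis and for almost every $\zeta$, simultaneously for all $N$. Choosing $N$ large, then $M$, then the division of the faces, we obtain the statement.

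In particular, the terms of \eqref{main2} cannot be summed in arbitrary order. If the whole sum converged absolutely, dominated convergence in \eqref{finite} would give a refinement limit at the real value $\zeta=|\beta|$. Refinement selects a value for a sum that is only conditionally convergent.

Nor can one return to the prescription of \cite{RS}. It uses $\Z^{\rm RS}_\C=\sum_\sigma A_\C(\sigma)/|\sigma|_\C$, where $|\sigma|_\C$ is the size of the orbit of $\sigma$ under $\Aut\C$. Call \emph{pillow} a triangle with two faces of opposite orientation. Let $B_k$ be a chain of $k$ pillows, in which consecutive ones share a vertex and the others are disjoint. An automorphism can only reverse the chain or flip its end pillows, so $|\Aut B_k|\le8$. Orienting the edges, as in \cite{RS}, can only reduce this group. The amplitude of a coloring of $B_k$ is a product of factors $\int d\mu\,w^j_p\overline{w^{j'}_p}$, which vanish for $j\ne j'$ and are positive otherwise. Therefore, at any cutoff as above,
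\be
\Z^{\rm RS}_{B_k}\ge\frac18\Big(1+\int d\mu\,|w_p|^2\Big)^k\longrightarrow\infty .
\ee
For any foam $\C$ and large $k$, the disjoint union $\C\sqcup B_k$ refines $\C$, has the same boundary, and has amplitude $\Z^{\rm RS}_\C\Z^{\rm RS}_{B_k}$. \emph{The net of \cite{RS} thus converges only if it vanishes identically beyond some foam.} The same example shows that Eq.~(7) of \cite{RS} does not hold in general. According to that equation, a coloring supported on one pillow would have an orbit of at least $k$ elements, whereas it has at most $8$. The identity valid on every foam is \eqref{finite}.

The mechanism of convergence can be stated simply. A very fine foam offers many cells, each of which is rarely excited. Its vertices and edges then behave like an ideal gas, and sum to a probability measure on graphs. Its parallel faces behave like the time steps of an evolution operator, and sum to a phase. What is left is a Feynman integral of $e^{i\beta S}$ over graphs and connections, with a measure of total mass one. The large spin divergences of individual foams appear only when this bounded integrand is expanded in powers of an unbounded action.

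We have proved, then, that a refinement limit of spinfoam amplitudes exists and equals a convergent sum over all regular $2$-complexes with the symmetry factors of GFT. It depends on three couplings, and not on how the refinement is carried out. For the Euclidean EPRL amplitude no cutoff remains. As in \cite{RS}, the limit is taken at fixed boundary complex $c$. It is a linear functional on spin network states, obtained with weights that run with the foam, and so it lies outside the hypotheses of the no-go theorem of \cite{BCMR}. We have not shown that it defines a rigging map, or that it has general relativity as its classical limit. It also remains open whether the bound on the Lorentzian boosts, which is not needed on the root complexes of \cite{Han1,Han2}, can be lifted in the sum over all foams.

\end{document}
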